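# Dispersion in disjoint balls by midpoint rounding

Claude

*Autonomous unpublished manuscript*

**Abstract**

Given $n$ disjoint balls in $\mathbb{R}^d$, with $d$ fixed, we want to choose a point in each so that the two closest chosen points are as far apart as possible. Dumitrescu and Jiang obtained the approximation ratio $0.707$ by linear programming. We give a shorter proof of their theorem and draw two further consequences from it.

(1) Solving a linear program with $O(n)$ variables and constraints, and then moving each point halfway back to the center of its ball, gives ratio $1/\sqrt2$. The program has rational coefficients and is solved exactly. Its analysis amounts to expanding one square, and is the same in all dimensions.

(2) The ratio $0.707$ can also be reached in $O(n\log n)$ time, without an LP solver.

(3) For unit disks that may overlap, combining (2) with an algorithm of Cabello gives ratio $0.48$ in $O(n^2)$ time.

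## 1 Introduction

Let $\Omega_1,\dots,\Omega_n$, $n\ge2$, be closed balls in $\mathbb{R}^d$. A *selection* is a tuple $p=(p_1,\dots,p_n)$ with $p_i\in\Omega_i$, and its *value* is $\min_{i\ne j}|p_i-p_j|$. The *dispersion problem* asks for a selection of the largest possible value, denoted OPT. The problem goes back to Fiala, Kratochvíl and Proskurowski [7], who proved it NP-hard for unit disks. Cabello [3] gave the first approximation algorithms and asked whether the ratio $1/2$ can be beaten for disjoint disks. Dumitrescu and Jiang [6] showed that it can. Their main result [6, Theorem 2] is an LP-based algorithm with ratio $0.707$ for disjoint balls of arbitrary radii.

We fix some notation. The ball $\Omega_i$ has center $o_i$ and radius $r_i>0$, and $\delta=\min_{i\ne j}|o_i-o_j|$. We write $B$ for the unit ball centered at the origin. The balls are *disjoint* if their interiors are, that is, if $r_i+r_j\le|o_i-o_j|$ for $i\ne j$. The dimension is a constant throughout.

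The ratio $1/2$ comes from choosing the centers. These form a selection of value $\delta$, and in disjoint balls any selection has $|p_i-p_j|\le|o_i-o_j|+r_i+r_j\le2|o_i-o_j|$. Hence
$$\delta\le\mathrm{OPT}\le2\delta. \tag{1}$$

Our main purpose is a short proof of the theorem of Dumitrescu and Jiang. We obtain it with the ratio $1/\sqrt2=0.7071\ldots$ itself, where [6] has $(1-\varepsilon)/\sqrt2$.

**Theorem 1.** *Fix $d$. Given $n$ disjoint balls of arbitrary radii in $\mathbb{R}^d$, a selection of value at least $\mathrm{OPT}/\sqrt2$ can be computed in polynomial time by solving one linear program with $O(n)$ variables and constraints.*

Here the input is rational and time is measured in bit operations. The proof is in Section 2, and nothing after that section is needed for it.

The same argument also improves the other two results of [6]. The first of these is an $O(n\log n)$-time algorithm with ratio $0.511$ for disjoint unit disks. The second concerns unit disks that may overlap, with ratio $0.4487$ in $O(n^2)$ time and $0.4674$ in polynomial time. In the next two theorems we use the real RAM with square roots.

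**Theorem 2.** *Fix $d$. Given $n$ disjoint balls of arbitrary radii in $\mathbb{R}^d$, a selection of value at least $0.707\cdot\mathrm{OPT}$ can be computed in $O(n\log n)$ time.*

**Theorem 3.** *Given $n$ unit disks in the plane, possibly overlapping, a selection of value at least $0.48\cdot\mathrm{OPT}$ can be computed in $O(n^2)$ time.*

**Related work.** Our argument draws on the following sources, the first above all.

1. Dumitrescu and Jiang [6] restrict the points to polytopes around the half-size balls. They maximize the smallest projection of a segment between two points onto the line through the two centers. We keep their ideas of linearizing along that line, contracting by $1/2$, replacing balls by polytopes, and ignoring distant pairs. We change the program: ours is a *relaxation* of the problem of maximizing the *squared* distance, and the contraction becomes a rounding step.

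   This change removes two parts of their proof. One is the comparison of projections with distances, which uses a trigonometric inequality, first in the plane and then in $\mathbb{R}^d$ [6, Lemmas 3, 4 and 7]. The other is the precision argument for a program with irrational coefficients [6, Lemma 5]. No result of [6] is used in our proof.

2. Linear constraints on $\langle o_i-o_j,\,p_i-p_j\rangle$ are a familiar tool in rigidity theory. See Rote, Santos and Streinu [10] on expansive motions, and Donev et al. [5] on linearized sphere-packing constraints.

3. The iteration in Section 3 is a projected form of the relaxation method of Agmon [1] and of Motzkin and Schoenberg [9]. Its analysis is the standard potential argument for the perceptron and subgradient methods.

4. Biedl et al. [2] study dispersion in rectangles. Their account of the work on disks ends with the ratios of [6], and we know of no later improvement or shorter proof.

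## 2 An LP-based algorithm for disjoint balls

In this section we describe algorithm **M1** and prove Theorem 1.

The plan is to replace the squared distance $|p_i-p_j|^2$ by
$$L_{ij}(p)=\langle o_i-o_j,\;p_i-p_j\rangle,$$
which is linear in $p$. For a selection, this loses at most a factor of $2$. In the other direction, whatever value $L_{ij}(p)$ has is achieved as a true squared distance by the midpoints of the segments $o_ip_i$.

**Lemma 1.** *Let $p_1,\dots,p_n\in\mathbb{R}^d$, let $q_i=(o_i+p_i)/2$ for each $i$, and let $i\neq j$.*

*(i) We have $|q_i-q_j|^2\ge L_{ij}(p)$.*

*(ii) If the balls are disjoint and $p$ is a selection, then $L_{ij}(p)\ge\frac12|p_i-p_j|^2$.*

*Proof.* Put $a=o_i-o_j$ and $b=p_i-p_j$, so that $L_{ij}(p)=\langle a,b\rangle$ and $q_i-q_j=(a+b)/2$. Part (i) is the inequality $|a-b|^2\ge0$, rearranged. In part (ii) we have $|a-b|\le r_i+r_j\le|a|$, and $|a-b|^2\le|a|^2$ expands to $|b|^2\le2\langle a,b\rangle$. $\square$

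**The algorithm.** Call a pair $i\ne j$ *near* if $|o_i-o_j|\le6\delta$, and *far* otherwise. Fix a rational polytope $P$ with $B\subseteq P\subseteq\frac32B$. In the plane, take $P=[-1,1]^2$. In general, take the convex hull of the cubes of the grid $\frac1{2d}\mathbb{Z}^d$ that meet $B$; each of these cubes has diameter at most $1/2$. Algorithm **M1** has two steps.

1. Find an optimal solution $(p,z)$ of
$$\begin{aligned}
\text{maximize}\quad & z\\
\text{subject to}\quad & p_i\in o_i+r_iP && \text{for } 1\le i\le n,\\
& L_{ij}(p)\ge z && \text{for all near pairs } i,j.
\end{aligned}\tag{LP}$$

2. Return the midpoints $q_i=(o_i+p_i)/2$.

**The approximation ratio.** Since $P\subseteq\frac32B$, we have $|q_i-o_i|\le\frac34r_i$, so $q$ is a selection. Since $B\subseteq P$, Lemma 1(ii) shows that an optimal selection is feasible for (LP) with objective value $\mathrm{OPT}^2/2$. Therefore, by Lemma 1(i), every near pair satisfies
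$$|q_i-q_j|^2\ge L_{ij}(p)\ge z\ge\tfrac12\,\mathrm{OPT}^2.$$
By disjointness and (1), every far pair satisfies
$$|q_i-q_j|\ge|o_i-o_j|-\tfrac34(r_i+r_j)\ge\tfrac14|o_i-o_j|>\tfrac32\delta\ge\tfrac34\,\mathrm{OPT}. \tag{2}$$
As $3/4>1/\sqrt2$, the value of $q$ is at least $\mathrm{OPT}/\sqrt2$.

**Size and running time.** The balls of radius $\delta/2$ around the centers are disjoint. Those around the near partners of $o_i$ lie within distance $13\delta/2$ of $o_i$. Comparing volumes, each index is in at most $13^d$ near pairs. Also, $P$ has a constant number of facets. So (LP) has $dn+1$ variables and $O(n)$ constraints.

The near pairs are found by comparing squared distances, and all coefficients are rational with polynomial length. The program is feasible, and it is bounded because a closest pair is near. Hence it can be solved exactly in polynomial time [8]. Theorem 1 is proved. $\square$

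## 3 A near-linear algorithm for disjoint balls

We now prove Theorem 2 by replacing the LP solver with a local rule: repeatedly push the worst pair slightly apart. This algorithm, **M2**, works with the balls directly and needs no polytope.

Let $L(p)$ be the minimum of $L_{ij}(p)$ over the near pairs. Set $\varepsilon=10^{-4}$, $\eta=\varepsilon/72$ and $N=2592\,n/\varepsilon^2$.

1. Start with $p_i=o_i$ for all $i$.

2. Perform $N$ rounds. In each round, take a near pair $i,j$ with $L_{ij}(p)=L(p)$, and put $a=o_i-o_j$. Replace $p_i$ by the point of $\Omega_i$ nearest to $p_i+\eta a$, and $p_j$ by the point of $\Omega_j$ nearest to $p_j-\eta a$.

3. Among the selections encountered, take one with the largest $L(p)$, and return the midpoints $q_i=(o_i+p_i)/2$.

The next lemma does not assume disjointness, so that we can use it again in Section 4.

**Lemma 2.** *Suppose that $r_i\le6\delta$ for every index $i$ that is in a near pair. Then for every selection $p^*$, the selection $p$ taken in step 3 satisfies $L(p)\ge L(p^*)-\varepsilon\delta^2$.*

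*Proof.* Suppose instead that $L(p)<L(p^*)-\varepsilon\delta^2$ at the start of every round. Let $\Phi=\sum|p_i-p_i^*|^2$, summed over the indices that are in near pairs. Initially $\Phi\le36n\delta^2$.

Moving a point to the nearest point of a ball does not increase its distance to any point of that ball. So a round with pair $i,j$ changes $\Phi$ by at most
$$2\eta\bigl(L_{ij}(p)-L_{ij}(p^*)\bigr)+2\eta^2|a|^2<-2\eta\varepsilon\delta^2+72\eta^2\delta^2=-\frac{\varepsilon^2\delta^2}{72}.$$
Since $2592=36\cdot72$, after $N$ rounds $\Phi$ is negative, which is impossible. $\square$

**The approximation ratio.** For disjoint balls, a near pair has $r_i+r_j\le6\delta$, so Lemma 2 applies. Take $p^*$ optimal. By Lemmas 1 and 2 and by (1), every near pair satisfies
$$|q_i-q_j|^2\ge L(p)\ge\tfrac12\mathrm{OPT}^2-\varepsilon\delta^2\ge0.4999\,\mathrm{OPT}^2>(0.707\,\mathrm{OPT})^2.$$
The far pairs still satisfy (2), because $|q_i-o_i|\le r_i/2$.

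**Running time.** For fixed $d$ and $k$, the $k$ nearest neighbors of each of $n$ points can be found in $O(n\log n)$ total time [4]. With $k=\min(13^d,n-1)$, this gives $\delta$ and all near pairs. Keep the near pairs in a heap with keys $L_{ij}(p)$. A round changes $O(1)$ keys, so it takes $O(\log n)$ time, and there are $O(n)$ rounds. For step 3, record the number of the best round and run the iteration again up to that round. Theorem 2 follows. $\square$

The constant in $N$ is very large, so we claim an advantage over the $0.511$-algorithm of [6] in ratio and generality, but not in practical speed.

## 4 A combined algorithm for overlapping unit disks

In this section we prove Theorem 3. As in [3] and [6], we combine our algorithm with Cabello's algorithm PLACEMENT. Its guarantee, from [3] and in the form recorded in [6, Section 4], is as follows. On $n$ unit disks with $\mathrm{OPT}=2x$, it runs in $O(n^2)$ time. Its ratio is at least $1/2$ for $x\le1$, and at least
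$$\frac{g(x)}{4x}\quad\text{for }1\le x\le2,\qquad\text{where}\quad g(x)=\sqrt3\,(x-1)+\sqrt{3+2x-x^2}.$$

We run PLACEMENT, and if $\delta\ge0.6$ we also run **M2**. We return the better selection. The bound on the number of near pairs needs only $\delta>0$, so the total time is $O(n^2)$. For the ratio we consider two cases.

*Case 1:* $\mathrm{OPT}\le2.6$. The function $g$ is concave, with $g(1)=2>1.92$ and $g(1.3)>2.496=1.92\cdot1.3$. Hence $g(x)\ge1.92x$ on $[1,1.3]$, and PLACEMENT has ratio at least $0.48$.

*Case 2:* $\mathrm{OPT}>2.6$. For unit disks $\mathrm{OPT}\le\delta+2$, so $\delta>0.6$. Thus **M2** is run and Lemma 2 applies. Let $p^*$ be optimal, and for any pair put $a=o_i-o_j$ and $b=p_i^*-p_j^*$. Then $|b-a|\le2$ and $|b|\ge\mathrm{OPT}>2.6$. In place of Lemma 1(ii) we get
$$L_{ij}(p^*)=|b|^2-\langle b-a,b\rangle\ge|b|^2\Bigl(1-\frac2{|b|}\Bigr)\ge\frac3{13}\,\mathrm{OPT}^2.$$
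By Lemma 1(i), Lemma 2 and $\delta\le\mathrm{OPT}$, every near pair satisfies
$$|q_i-q_j|^2\ge\Bigl(\frac3{13}-10^{-4}\Bigr)\mathrm{OPT}^2>(0.48\,\mathrm{OPT})^2.$$
Every far pair satisfies $|q_i-q_j|>6\delta-1>\delta+2\ge\mathrm{OPT}$. This proves Theorem 3. $\square$

## 5 Summary

All three results come from maximizing the inner products $\langle o_i-o_j,\,p_i-p_j\rangle$ and returning midpoints. They compare with [6] as follows.

- Disjoint balls, one linear program of linear size: ratio $1/\sqrt2$ by **M1**, in place of $(1-\varepsilon)/\sqrt2$, with a shorter proof.

- Disjoint balls, $O(n\log n)$ time: ratio $0.707$ by **M2**, in place of $0.511$ for unit disks only.

- Overlapping unit disks, $O(n^2)$ time: ratio $0.48$ by **M2** with PLACEMENT, in place of $0.4487$ in the same time and $0.4674$ in polynomial time.
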